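\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bx}{\mathbf x}\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\F}{\mathcal F}\newcommand{\op}{o_{\P}}\newcommand{\Op}{O_{\P}}
\newcommand{\cid}{\overset{d}{\longrightarrow}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\Cov}{\operatorname{Cov}}
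\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\bf\large Logarithmic law of sample correlation matrices\\ for arbitrary populations under optimal tail conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\hat\bR$ be the sample correlation matrix, centered or not, of $n$ observations of $\bR^{1/2}\bx$, where the $p$ entries of $\bx$ are i.i.d.\ copies of a standardized random variable $\xi$. We prove a central limit theorem (CLT) for $\log\det\hat\bR$, with explicit mean and variance, for every positive definite correlation matrix $\bR$ and every $p\to\infty$ not exceeding the degrees of freedom. The only assumption is $t^4\P(|\xi|>t)\to0$, and we show that it is necessary. Non-symmetric square roots of $\bR$ are treated as well. If only $t^3\P(|\xi|>t)\to0$ and $p$ is proportional to $n$, the log determinant splits into a normal term and an asymptotically independent, explicit sum of i.i.d.\ variables. For $\bR=\bI$ this sum vanishes, and the weaker tail condition is necessary and sufficient without any regular variation. As applications, we obtain the power of the test of uncorrelatedness and a non-Gaussian limit at tail index four.
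\end{abstract}

\noindent AMS 2020 subject classifications: 60B20, 60F05, 62H10, 62H15\\
{\it Keywords}: sample correlation matrix, log determinant, CLT, heavy tails, dependent data.

\section{Introduction}

The determinant of the sample correlation matrix $\hat\bR$ is the squared volume spanned by $p$ standardized variables. For normal data it gives the likelihood ratio test of their independence. A CLT for its logarithm is called a logarithmic law. Such laws were obtained for square matrices with independent entries in \cite{Girko,NV,BPZ} and for nearly singular sample covariance matrices in \cite{WHP}. For square matrices they were recently extended beyond the fourth moment in \cite{LSSX}.

For $\hat\bR$, most is known when the coordinates are independent. Normal data are covered by \cite{JY,JQ} and data with four moments by \cite{Gao}. Heiny and Parolya \cite{HP} allowed symmetric, regularly varying tails of index in $(3,4)$. Within the regularly varying class, Li, Pan, Xie and Zhou \cite{LPXZ} identified $t^3\P(|\xi|>t)\to0$ as the sharp condition for linear spectral statistics. In the same class, Li, Liu, Xie and Zhou \cite{LLXZ} proved the logarithmic law under this condition for the non-centered matrix and $p/n\to\gamma\in(0,1]$.

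For a population correlation matrix $\bR\ne\bI$, Jiang \cite{Jiang} treated normal data with $\lambda_{\min}(\bR)>1/2$. Parolya, Heiny and Kurowicka \cite{PHK} proved the law for non-normal data, assuming a finite fourth moment, $p/n\to\gamma\in(0,1]$ and bounds on the spectrum of $\bR$. In the centered case with $\gamma=1$ they also impose a rate on $1-p/n$. Linear spectral statistics in the proportional regime are studied in \cite{YZZ}. Zhao \cite{Zhao} removed all conditions on $\bR$ and on $p/n$, but only for normal data, using the Wishart law and Wiener chaos. We know of no logarithmic law for $\bR\neq\bI$ with infinite fourth moment.

In this paper we remove the restrictions on $\bR$, on $p/n$ and on the centering for non-normal data, and we replace the fourth moment by the exact tail condition. We also describe the fluctuations when this condition fails, down to the threshold of the independent case. The proof starts from Girko's method of perpendiculars, with the splitting of self-normalized quadratic forms used in \cite{HP,LLXZ}. It adds three ingredients: a recursion for the diagonals of the projections, which replaces resolvent estimates and Gaussian replacement; the asymptotic independence of the resulting martingale from every additive function of the observations; and a bound on the nonlinear part of the sample variances that is uniform in $\bR$. The last is a non-Gaussian counterpart of the chaos reduction in \cite{Zhao}.

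Section~\ref{sec:2} states the results and Section~\ref{sec:3} gives two applications. The proofs are in Section~\ref{sec:4}, and Section~\ref{sec:5} collects auxiliary lemmas.

\section{Logarithmic law for an arbitrary population}\label{sec:2}

Let $\xi$ be a fixed real random variable with mean zero and variance one. Let $\bX=(x_{kj})=(\bx_1,\dots,\bx_n)$ be a $p\times n$ matrix of i.i.d.\ copies of $\xi$. We observe $\bY=(y_{ij})=\bA\bX$, where $\bA=(a_{ik})$ is a deterministic invertible $p\times p$ matrix. Rescaling a coordinate does not change correlations, so we take the rows of $\bA$ to be unit vectors. Then $\bR=\bA\bA^\top$ is the population correlation matrix. The basic example is the symmetric root $\bA=\bR^{1/2}$, and the population $\bSigma^{1/2}\bx$ corresponds to $\bA=\diag(\bSigma)^{-1/2}\bSigma^{1/2}$.

Put $\bP=\bI$, $N=n$ in the non-centered case, and $\bP=\bI-n^{-1}\ind\ind^\top$, $N=n-1$ in the centered case. The sample correlation matrix is
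\[
\hat\bR=\diag(\bS)^{-1/2}\,\bS\,\diag(\bS)^{-1/2},\qquad \bS=\bY\bP\bY^\top .
\]
We set $\log\det\hat\bR=-\infty$ if $\bS$ is singular.

{\it Throughout, $\bA$ and $p$ depend on $n$, limits are for $n\to\infty$, and $p\to\infty$ with $p\le N$. Unless stated otherwise, both cases are covered.}

We use the tail conditions
\begin{equation}\tag{T$_\alpha$}
t^\alpha\,\P(|\xi|>t)\to0\quad\text{as }t\to\infty,\qquad \alpha=3,4,
\end{equation}
and the truncated fourth moments
\[
m(t)=\E\big[\xi^4\ind_{\{|\xi|\le t\}}\big],\qquad
\nu_n=\sup_{\lambda\ge1}\lambda^{-1}\E\big[\xi^4\wedge\lambda^2n\xi^2\big].
\]
We have $\nu_n\le\E\xi^4$, $\nu_n=o(\log n)$ under (T$_4$), and $\nu_n=o(\sqrt n)$ under (T$_3$); see Lemma~\ref{lem:tails}. Define
\[
\sigma_0^2=2\sum_{k=0}^{p-1}\Big(\frac1{N-k}-\frac1N\Big),\quad
\mu_0=\sum_{k=0}^{p-1}\log\Big(1-\frac kN\Big)-\frac{\sigma_0^2}2,\quad
s_n^2=\sigma_0^2+\frac{\tr(\bR-\bI)^2}{n}.
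\]
Finally, let $\bB=\bA^\top\bA$, $c_k=B_{kk}-1$ and, if $c_k\neq0$, $b_k=(n\sum_lc_l^2/c_k^2)^{1/4}$. All $c_k$ vanish when $\bA=\bR^{1/2}$.

\begin{theorem}[Logarithmic law]\label{thm:1}
Assume {\rm(T$_4$)} and let
\begin{align*}
\mu_n&=\log\det\bR+\mu_0+\frac{m((pn)^{1/4})-3}{2n}\Big(\sum_{i,k}a_{ik}^4-p\Big),\\
\sigma_n^2&=\sigma_0^2+\frac2n\tr(\bR-\bI)^2+\frac1n\sum_{k:\,c_k\ne0}c_k^2\,\big(m(b_k)-3\big).
\end{align*}
Then
\begin{equation}\label{eq:clt}
\frac{\log\det\hat\bR-\mu_n}{\sigma_n}\cid\mathcal N(0,1)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\bA=\bR^{1/2}$, with no further assumption;
\item[\rm(b)] $\bA$ is arbitrary, $\nu_n^2=o(p)$ and $\liminf\sigma_n/s_n>0$.
\end{itemize}
If $\E\xi^4<\infty$, every value of $m$ may be replaced by $\E\xi^4$.
\end{theorem}

The condition $\nu_n^2=o(p)$ in (b) holds if $\E\xi^4<\infty$ or $p\ge\log^2n$. The last condition in (b) holds whenever $\xi$ is not a fair sign, because then $m(b_k)-1$ is eventually bounded away from zero. It also holds if $\|\bR\|$ is bounded and $\liminf p/n>0$. Thus, with four moments and $\P(\xi^2=1)<1$, the law \eqref{eq:clt} is valid for all $\bA$ and all $p$. Remark~\ref{rem:sign} shows that signs are a true exception.

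Our second result does not need (T$_4$). It involves the sum of $n$ i.i.d.\ variables
\[
H_n=\sum_{j=1}^n\Big[\sum_{k=1}^p\log\Big(1+\frac{x_{kj}^2-1}n\Big)-\sum_{i=1}^p\log\Big(1+\frac{y_{ij}^2-1}n\Big)\Big].
\]

\begin{theorem}[Heavier tails]\label{thm:2}
Assume {\rm(T$_3$)}. Suppose that $\bA=\bI$ or that $\nu_n^2=o(p)$; the latter holds whenever $\liminf p/n>0$. Then
\[
\log\det\hat\bR=\log\det\bR+\mu_0+\sigma_0G_n+H_n+\op(s_n),
\]
where $G_n$ is asymptotically standard normal and asymptotically independent of $H_n$: for every $t\in\mathbb R$ and every real sequence $u_n$,
\[
\E e^{\mathrm itG_n+\mathrm iu_nH_n}-e^{-t^2/2}\,\E e^{\mathrm iu_nH_n}\to0 .
\]
In particular, $(\log\det\hat\bR-\mu_0)/\sigma_0\cid\mathcal N(0,1)$ if $\bA=\bI$.
\end{theorem}

Neither tail condition can be weakened, whatever centering is used.

\begin{theorem}[Necessity]\label{thm:3}
Consider the non-centered case with $p/n\to\gamma\in(0,1)$. Suppose that $\log\det\hat\bR-t_n$ converges in distribution to a normal law for some constants $t_n$.
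\begin{itemize}
\item[\rm(a)] If $\bA=\bI$, then {\rm(T$_3$)} holds.
\item[\rm(b)] If, for some fixed $\varepsilon>0$, at least $\varepsilon p$ columns of $\bA$ contain two entries of modulus at least $\varepsilon$, then {\rm(T$_4$)} holds.
\end{itemize}
\end{theorem}

Part (b) applies to $\bA=\bR^{1/2}$ when $\bR$ consists of $2\times2$ blocks with a fixed nonzero correlation. In that case $\sigma_n$ converges, so \eqref{eq:clt} holds \emph{if and only if} (T$_4$) does.

\begin{remark}
We relate these theorems to the closest earlier work.

(1) If $p/n\to\gamma\in(0,1]$, Stirling's formula allows us to replace $\mu_0$ and $\sigma_0^2$ in the CLTs by
\[
\Big(p-N+\frac12\Big)\log\Big(1-\frac{p-1}N\Big)-(p-1)+\frac pN
\quad\text{and}\quad-2\log\Big(1-\frac{p-1}N\Big)-\frac{2p}N .
\]
With $\bA=\bR^{1/2}$ and $\E\xi^4<\infty$ this gives the formulas of \cite[Theorems 2.1 and 2.2]{PHK}. For a general $\bSigma$, the matrix $\diag(\bSigma)^{-1/2}\bSigma^{1/2}$ need not equal $\bR^{1/2}$, and the fourth moment terms must be computed from $\bA$ itself. For normal $\xi$ we recover the CLT of \cite{Zhao}, in an equivalent normalization.

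(2) For $\bA=\bI$, Theorem~\ref{thm:2} extends the main theorem of \cite{LLXZ} to tails that are not regularly varying, to the centered matrix and to $p/n\to0$. We do not recover their logarithmic relaxation of (T$_3$) for $n-p\le n^{1-w}$.
\end{remark}

\section{Applications}\label{sec:3}

\subsection{Size and power of the test of uncorrelatedness}

Let $\bA=\bR^{1/2}$. We reject $H_0:\bR=\bI$ when $\log\det\hat\bR<\mu_0-z\sigma_0$, where $z$ is a fixed normal quantile. By Theorem~\ref{thm:2}, under (T$_3$) the size tends to $\Phi(-z)$, where $\Phi$ is the standard normal distribution function. The power depends asymptotically on $\bR$ only through its determinant, and not on the law of $\xi$. A formula of similar type for the covariance test is given in \cite{WCM}.

\begin{corollary}\label{cor:power}
Assume {\rm(T$_3$)} and $\nu_n^2=o(p)$. For every sequence $\bR$, with $\delta_n=-\log\det\bR$,
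\[
\P\big(\log\det\hat\bR<\mu_0-z\sigma_0\big)-\Phi(\delta_n/\sigma_0-z)\to0 .
\]
\end{corollary}

Hence the test is consistent exactly when $\delta_n/\sigma_0\to\infty$. This includes the case $p=N$.

\subsection{Fluctuations beyond the critical tail}

Let $p$ be even with $p/n\to\gamma\in(0,1)$. Let $\bA=\bR^{1/2}$ be block diagonal with blocks $\left(\begin{smallmatrix}a&a'\\a'&a\end{smallmatrix}\right)$, where $a>a'>0$ are fixed and $a^2+a'^2=1$. Put
\[
h(t)=\log(1+t)-\log(1+a^2t)-\log(1+a'^2t).
\]

\begin{corollary}\label{cor:heavy}
Let $\P(|\xi|>t)\sim c_0t^{-\alpha}$ with $c_0>0$, and put $T_n=\log\det\hat\bR-\log\det\bR-\mu_0-\E H_n$. If $3<\alpha<4$, then
\[
n^{\alpha/4-1}T_n\cid\mathcal N\Big(0,\frac{\alpha c_0\gamma}2\int_0^\infty h(t)^2t^{-\alpha/2-1}dt\Big).
\]
If $\alpha=4$, then $T_n$ converges in distribution to the non-Gaussian law with log characteristic function
\[
-u^2\big(-\log(1-\gamma)-\gamma+4\gamma a^2a'^2\big)+2c_0\gamma\int_0^\infty\big(e^{\mathrm iuh(t)}-1-\mathrm iuh(t)\big)t^{-3}dt .
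\]
\end{corollary}

\section*{Conclusions}

The logarithmic law holds for every nonsingular population correlation matrix and over the whole range of growing dimensions. Its tail threshold is three for independent coordinates and four in general. Between the two thresholds, the fluctuations reduce to those of an i.i.d.\ sum. We have not determined the limits when (T$_3$) fails, nor whether $\nu_n^2=o(p)$ can be dropped from Theorem~\ref{thm:1}(b) and Theorem~\ref{thm:2}. Necessity is proved for the non-centered matrix with $\gamma\in(0,1)$ only.

\section{Proofs of the main results}\label{sec:4}

{\it We assume {\rm(T$_3$)}, except in Section~\ref{sec:nec}, and write $\nu=\nu_n$. Passing to subsequences, we assume $p/n\to\gamma\in[0,1]$.} The notation $a\lesssim b$ means $a\le Cb$ for large $n$, where $C$ depends only on $\gamma$ and the law of $\xi$. We write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|_F$ for the Frobenius norm. The moment bounds of Lemmas~\ref{lem:mom} and~\ref{lem:tails} are used freely.

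If $\gamma<1$ then $\sigma_0\asymp p/n$, and if $\gamma=1$ then $\sigma_0\to\infty$ with $\sigma_0^2\lesssim\log n$. Since $\bB$ and $\bR$ have the same eigenvalues,
\begin{equation}\label{eq:frob}
\sum_kB_{kk}=p,\qquad\sum_kB_{kk}^2\le\|\bB\|_F^2=\|\bR\|_F^2\le p+ns_n^2,\qquad p/n\lesssim s_n .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:2}}

Let $\bxi_1,\dots,\bxi_p\in\mathbb R^n$ be the rows of $\bX$ and $\F_k=\sigma(\bxi_1,\dots,\bxi_k)$. Define
\[
\bQ_1=\bP,\qquad\bQ_{k+1}=\bQ_k-\bw_k\bw_k^\top,\qquad\bw_k=\bQ_k\bxi_k/|\bQ_k\bxi_k| .
\]
If $\bQ_k\bxi_k=0$, let $\bw_k$ be any measurably chosen unit vector in the range of $\bQ_k$. Then $\bQ_k$ is an $\F_{k-1}$-measurable orthogonal projection of rank $d_k=N-k+1$, and
\[
\det(\bX\bP\bX^\top)=\prod_k|\bQ_k\bxi_k|^2 .
\]
Put
\begin{gather*}
q_k=\max_j(\bQ_k)_{jj},\qquad V_k=\sum_j\Big((\bQ_k)_{jj}-\frac{d_k}n\Big)^2,\qquad O_k=\frac1{d_k}\sum_{i\ne j}(\bQ_k)_{ij}x_{ki}x_{kj},\\
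S_k=\frac1n\sum_jx_{kj}^2,\qquad S_i'=\frac1n\sum_jy_{ij}^2,\qquad M=\sum_kO_k,\qquad L=\sum_k\log S_k-\sum_i\log S_i' .
\end{gather*}
Theorem~\ref{thm:2}, with $G_n=M/\sigma_0$, follows from the next three propositions, since $L=H_n=0$ when $\bA=\bI$.

\begin{proposition}\label{prop:A}
We have $\log\det\hat\bR=\log\det\bR+\mu_0+M+L+\op(s_n)$. In the non-centered case the error is $\op(\sigma_0)$.
\end{proposition}

\begin{proposition}\label{prop:B}
Let $H=\sum_jh_n(\bx_j)$ for arbitrary measurable $h_n:\mathbb R^p\to\mathbb R$. Then, for each $t\in\mathbb R$,
\[
\E e^{\mathrm itM/\sigma_0+\mathrm iH}-e^{-t^2/2}\E e^{\mathrm iH}\to0 .
\]
\end{proposition}

\begin{proposition}\label{prop:C}
If $\nu^2=o(p)$, then $L=H_n+\op(s_n)$.
\end{proposition}

The $O_k$ are martingale differences. With $v_k=2(1/d_k-1/n)$,
\begin{equation}\label{eq:O}
\E[O_k^2|\F_{k-1}]=v_k-2V_k/d_k^2,\qquad\E\big[|O_k|^{5/2}\big|\F_{k-1}\big]\lesssim v_k^{5/4}.
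\end{equation}
Moreover,
\begin{equation}\label{eq:v}
\sum_kv_k=\sigma_0^2+O\Big(\frac p{n^2}\Big),\qquad\Big(\sum_kv_k^{5/4}\Big)^{4/5}=o\Big(\sigma_0\frac pn\Big),\qquad\sum_kd_k^{-2}=o(\sigma_0^2).
\end{equation}
Indeed, for $\gamma<1$ we have $v_k\lesssim p/n^2$ and $d_k\asymp n$. For $\gamma=1$ the last two sums are bounded. The same observations give $\sum_kv_k^{5/4}=o(\sigma_0)$.

\subsubsection{The diagonals of the projections}

\begin{lemma}\label{lem:max}
There is a constant $C$ such that, with probability tending to one,
\begin{equation}\label{eq:max}
q_k\le C\big((d_k\vee n^{2/5})/n\big)^{9/10}\qquad\text{for all }k\le p .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and write $(\bQ_{l+1})_{jj}=(1-r_l)(\bQ_l)_{jj}$, with $r_l=1$ if $(\bQ_l)_{jj}=0$. Otherwise, on $\{\bQ_l\bxi_l\neq0\}$,
\[
d_lr_l=\frac{\zeta^2}{1+W},\qquad\zeta=\frac{(\bQ_l\bxi_l)_j}{(\bQ_l)_{jj}^{1/2}},\qquad W=\frac{|\bQ_l\bxi_l|^2}{d_l}-1 .
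\]
Given $\F_{l-1}$, we have $\E\zeta^2=1$, $\E|\zeta|^{5/2}\lesssim1$ and $\E|W|^{5/4}\lesssim d_l^{-1/4}$. Hence there is a constant $K$ with $\E[(d_lr_l)\wedge K|\F_{l-1}]\ge9/10$ for all large $d_l$.

Let $d_k\ge n^{2/5}$. Since $\sum_{l<k}d_l^{-2}\le1/d_k$, Azuma's inequality applied to $r_l\wedge(K/d_l)$ gives
\[
\sum_{l<k}r_l\ge\frac9{10}\sum_{l<k}\frac1{d_l}-1\ge\frac9{10}\log\frac n{d_k}-2
\]
outside an event of probability $e^{-cd_k}$. Now use $(\bQ_k)_{jj}\le\exp(-\sum_{l<k}r_l)$ and a union bound over $j$ and $k$. The remaining $k$ follow because $q_k$ is nonincreasing.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\beta_k=(1+\nu q_k)/d_k$. There are constants $\beta_0,C>0$ such that, on $\{\beta_k\le\beta_0\}$,
\[
\E[V_{k+1}|\F_{k-1}]\le\Big(1-\frac3{2d_k}\Big)V_k+Cq_k\beta_k .
\]
\end{lemma}

\begin{proof}
We condition on $\F_{k-1}$ and drop the index $k$. Write $\bQ=(q_{ij})$ and $\bD=\diag(q_{jj}-d/n)$. Since $\tr\bD=0$ and $|\bw|=1$,
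\[
V_{k+1}-V=-2\bw^\top\bD\bw+\sum_jw_j^4-1/n .
\]
We have $w_j^2\le q_{jj}$ and $d/n\le q$, so each term on the right is $O(q)$. An event of probability $O(\beta)$ may therefore be discarded at the cost $O(q\beta)$.

Note that $\nu/n\le\beta$. The probability that some entry of $\bxi$ exceeds $\sqrt n$ in modulus is at most $\nu/n$. We may thus work with the conditional expectation $\E'$ given that none does. Under $\E'$ the entries are i.i.d., with mean $O(\nu n^{-3/2})$, variance $1+O(\nu/n)$ and fourth moment $O(\nu)$. Hence, for symmetric $\bC$,
\begin{equation}\label{eq:qf}
\E'\bxi^\top\bC\bxi=(1+O(\beta))\tr\bC+O(\beta^2\|\bC\|),\qquad\Var'(\bxi^\top\bC\bxi)\lesssim\|\bC\|_F^2+\nu\sum_jC_{jj}^2 .
\end{equation}
Taking $\bC=\bQ$ shows that $W=|\bQ\bxi|^2/d-1$ satisfies $\E'W^2\lesssim\beta$. So the complement of $\Omega=\{W\ge-1/2\}$ has probability $O(\beta)$.

Next take $\bC=\bQ\bD\bQ$. Then $\tr\bC=V$, $\|\bC\|\le q$ and $\|\bC\|_F^2\le qV$. The diagonal of $\bC$ is the image of the diagonal of $\bD$ under the symmetric matrix $(q_{ij}^2)$, whose row sums are at most $q$. Thus $\sum_jC_{jj}^2\le q^2V$, and $\Var'(\bxi^\top\bC\bxi)\lesssim qVd\beta$.

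Write $\ind_\Omega/(1+W)=1+\theta$, so that $|\theta|\le2|W|$. By \eqref{eq:qf} and the Cauchy--Schwarz inequality,
\begin{align*}
\E'[\bw^\top\bD\bw\,\ind_\Omega]&=\frac1d\Big((1+\E'\theta)\,\E'\bxi^\top\bC\bxi+\Cov'(\theta,\bxi^\top\bC\bxi)\Big)\\
&\ge(1-C\sqrt\beta)\frac Vd-Cq\beta-C\beta\sqrt{qV/d}\ \ge\ (1-C'\sqrt\beta)\frac Vd-C'q\beta .
\end{align*}
Finally, $(\bQ\ind)_j^2\le nq_{jj}$ controls the contribution of the mean, so
\[
\E'(\bQ\bxi)_j^4\lesssim q_{jj}^2+\nu\sum_lq_{jl}^4\le q_{jj}\,q(1+\nu q).
\]
Therefore $\E'[\sum_jw_j^4\ind_\Omega]\le4d^{-2}\sum_j\E'(\bQ\bxi)_j^4\lesssim q\beta$. Choosing $\beta_0$ small completes the proof.
\end{proof}

Let $I_k$ be the indicator that the bound \eqref{eq:max} holds for $q_1,\dots,q_k$. It is $\F_{k-1}$-measurable, and $\P(I_p=1)\to1$. Put $u_k=\E[I_kV_k]$. We claim that
\begin{equation}\label{eq:key}
\nu\sum_{k\le p}u_k/d_k^2=o(p^2/n^2).
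\end{equation}
We have $u_1=0$, because $\bP$ has constant diagonal. If $d_k\ge n^{2/5}$ and $I_k=1$, then $\beta_k\to0$ uniformly. Lemma~\ref{lem:step} and Bernoulli's inequality give
\[
u_{k+1}\le\Big(\frac{d_{k+1}}{d_k}\Big)^{3/2}u_k+\frac Cn\Big[\Big(\frac n{d_k}\Big)^{0.1}+\nu\Big(\frac{d_k}n\Big)^{0.8}\Big].
\]
If $p\le n/2$, this yields $u_k\lesssim p\nu/n$, and \eqref{eq:key} follows from $\nu^2=o(n)$. If $p>n/2$, iteration gives
\[
u_k/d_k^2\lesssim n^{-0.9}d_k^{-1.1}+\nu n^{-1.5}d_k^{-0.5}\qquad\text{for }d_k\ge n^{2/5}.
\]
For smaller $d_k$ we use $I_kV_k\le I_kd_kq_k\lesssim d_kn^{-0.54}$. The left side of \eqref{eq:key} is then $\lesssim\nu(n^{-0.9}+\nu/n+n^{-0.54}\log n)=o(1)$, which proves the claim.

\subsubsection{Proof of Proposition~\ref{prop:A}}

Let $1+Z_k=|\bQ_k\bxi_k|^2/(d_kS_k)$ and $\bar y_i=n^{-1}\sum_jy_{ij}$. With probability tending to one, all $S_k$ and $S_i'$ are at least $1/2$, and we work on this event. There
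\begin{equation}\label{eq:dec}
\log\det\hat\bR=\log\det\bR+\sum_k\log\frac{d_k}n+\sum_k\log(1+Z_k)+L-\sum_i\log\Big(1-\frac{\bar y_i^2}{S_i'}\Big),
\end{equation}
where the last sum is present only in the centered case. We first show that
\begin{equation}\label{eq:null}
\sum_k\log(1+Z_k)=M-\sigma_0^2/2+\op(\sigma_0).
\end{equation}

Fix a function $\chi$ on $[0,\infty)$ with $\chi,\chi',\chi''$ bounded and $\chi(s)=1/s$ for $s\ge1/2$. Then $Z_k=O_k+U_k$, where
\[
U_k=\Delta_k+(\chi(S_k)-1)O_k,\qquad\Delta_k=\frac{\chi(S_k)}{d_k}\sum_j\Big((\bQ_k)_{jj}-\frac{d_k}n\Big)x_{kj}^2 .
\]
The coefficients in $\Delta_k$ sum to zero. By exchangeability, $\E[\Delta_k|\F_{k-1}]=0$ and
\[
\E[\Delta_k^2|\F_{k-1}]\le V_kd_k^{-2}\,\E[\chi(S_k)^2x_{k1}^4]\lesssim\nu V_k/d_k^2 .
\]
Also $\|\chi(S_k)-1\|_{10}^2\lesssim n^{-1/20}$. H\"older's inequality, \eqref{eq:O} and \eqref{eq:key} now give $\sum_k\E[I_kU_k^2]=o(p^2/n^2)$.

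Mixed second differences of $\chi$ with steps $s,s'\geq0$ are $O((s\wedge1)(s'\wedge1))$. As the entries are centered,
\[
|\E[x_{k1}x_{k2}\chi(S_k)]|\lesssim\big(\E[|\xi|(\xi^2/n\wedge1)]\big)^2\lesssim n^{-3/2}.
\]
Since $|\sum_{i\ne j}(\bQ_k)_{ij}|\le n$, we get $|\E[U_k|\F_{k-1}]|\lesssim n^{-1/2}/d_k$. These bounds sum to $o(p/n)$. Hence
\[
\sum_kU_k=\op(p/n),\qquad\sum_kU_k^2=\op(p^2/n^2).
\]
By \eqref{eq:O}, \eqref{eq:v}, \eqref{eq:key} and Lemma~\ref{lem:mom} with $r=5/4$, we have $\sum_kO_k^2=\sigma_0^2+\op(\sigma_0)$. Consequently,
\[
\sum_kZ_k=M+\op(\sigma_0),\qquad\sum_kZ_k^2=\sigma_0^2+\op(\sigma_0),\qquad\sum_k|Z_k|^{5/2}=\op(\sigma_0).
\]
For $z\ge-1/2$ we have $|\log(1+z)-z+z^2/2|\lesssim|z|^{5/2}$. It remains to treat the indices with $Z_k<-1/2$.

Since $\max_k|U_k|=\op(1)$, the probability that such an index has $d_k>K$ is at most $C\sum_{d>K}d^{-5/4}+o(1)$. This settles $\gamma<1$, where $d_k\asymp n$. If $\gamma=1$, then $\sigma_0\to\infty$, and it suffices to show that $\log(1+Z_k)=\Op(1)$ when $d_k\le K$, for each fixed $K$. We have $S_k\to1$ in probability and $\E|\bQ_k\bxi_k|^2\le K$. Moreover, $|\bQ_k\bxi_k|\ge|\mathbf v^\top\bxi_k|$ for an $\F_{k-1}$-measurable unit vector $\mathbf v$ in the range of $\bQ_k$. By Lemma~\ref{lem:max}, $\max_jv_j^2\le q_k=\op(1)$, so $\mathbf v^\top\bxi_k\cid\mathcal N(0,1)$ by Lindeberg's theorem. This proves \eqref{eq:null} and finishes the non-centered case.

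In the centered case, $\sum_k\log(d_k/n)=\sum_k\log(d_k/N)-p/n+O(p/n^2)$. So we must show that the last sum in \eqref{eq:dec} is $-p/n+\op(s_n)$. The variables $\sqrt n\,\bar y_i$ are bounded in $L^{5/2}$, whence $\max_i|\bar y_i|=\op(1)$. When $\bar y_i^2\le1/4$,
\[
\big|\log(1-\bar y_i^2/S_i')+\bar y_i^2\big|\lesssim\bar y_i^2\big(|S_i'-1|\wedge1+\bar y_i^2\wedge1\big).
\]
By H\"older's inequality, the right side has expectation $o(1/n)$ uniformly in $i$.

Finally, $n\sum_i\bar y_i^2=\bz^\top\bB\bz$, where $\bz=n^{-1/2}\bX\ind$ has i.i.d.\ standardized entries bounded in $L^{5/2}$. By Lemma~\ref{lem:mom} and \eqref{eq:frob},
\[
\|\bz^\top\bB\bz-p\|_{5/4}\lesssim\|\bR\|_F+\Big(\sum_kB_{kk}^{5/4}\Big)^{4/5}\lesssim p^{3/5}\|\bR\|_F^{2/5}=o(ns_n).\tag*{\qed}
\]

\subsubsection{Proof of Proposition~\ref{prop:B}}

We adapt the characteristic function proof of the martingale CLT. Let $\tau=t/\sigma_0$ and
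\[
J_k=\E[e^{\mathrm iH}|\F_k],\qquad\Pi_k=\prod_{l\le k}e^{\mathrm i\tau O_l+\tau^2v_l/2}.
\]
The $\Pi_k$ are uniformly bounded, and $\sum_k\E|J_k-J_{k-1}|^2\le1$. By \eqref{eq:v}, it suffices to show that
\[
\E[\Pi_pJ_p]-J_0=\sum_k\E\big[\Pi_{k-1}J_k\big(e^{\mathrm i\tau O_k+\tau^2v_k/2}-1\big)\big]\to0 .
\]
Replace the inner bracket by $\mathrm i\tau O_k-\tau^2(O_k^2-v_k)/2$. The total error is $O(\sum_k(\tau^2v_k)^{5/4})=o(1)$.

For the quadratic term, write $J_k=J_{k-1}+(J_k-J_{k-1})$. The first part contributes $O(\tau^2\E\sum_kV_k/d_k^2)$. This is $o(1)$ by \eqref{eq:key} and bounded convergence, since $2V_k/d_k^2\le v_k$. By H\"older's inequality, the second part contributes at most a constant times
\[
\tau^2\sum_kv_k\|J_k-J_{k-1}\|_5\lesssim\tau^2\Big(\sum_kv_k^{5/4}\Big)^{4/5}=o(1).
\]

For the linear term, condition on $\F_{k-1}$. The columns of $\bX$ are independent, so $J_k=\prod_j\varphi_j(x_{kj})$ for some bounded functions $\varphi_j$. Fix $I\subset\{1,\dots,n\}$. For $i\in I$ and $j\notin I$, the expectation of $J_kx_{ki}x_{kj}$ factors as $\alpha_i\alpha_j'$. Since $\|\bQ_k\|\le1$ and the products $x_{ki}x_{kj}$ are centered and orthonormal, Bessel's inequality gives
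\[
\Big|\sum_{i\in I,\,j\notin I}(\bQ_k)_{ij}\alpha_i\alpha_j'\Big|^2\le\sum_{i\in I,\,j\notin I}|\alpha_i\alpha_j'|^2\le\E\big[|J_k-J_{k-1}|^2\big|\F_{k-1}\big].
\]
Averaging over a uniformly random $I$, we obtain $\E|\E[J_kO_k|\F_{k-1}]|\le4\|J_k-J_{k-1}\|_2/d_k$. The linear term therefore contributes $O(|\tau|(\sum_kd_k^{-2})^{1/2})=o(1)$.\qed

\subsubsection{Proof of Proposition~\ref{prop:C}}

Write $x_k=x_{k1}$ and $y_i=y_{i1}$. The following estimate is uniform in $\bA$.

\begin{lemma}\label{lem:cov}
Let $0<t\le\log^2n$, $F(y)=(n/t)(1-e^{-ty^2/n})$ and $K_{ii'}=\Cov(F(y_i),F(y_{i'}))$. Then
\[
|K_{ii'}|\lesssim(1+1/t)\nu,\qquad\|\bK\|_F\lesssim pn^{-1/5}+(1+1/t)\nu\|\bR\|_F .
\]
\end{lemma}

\begin{proof}
We have $0\le F(y)\le y^2\wedge(n/t)$, which gives the first bound. We also have
\[
|F'(y)-2y|\lesssim|y|\,(ty^2/n\wedge1),\qquad|F''(y)-2|\lesssim ty^2/n\wedge1 .
\]
Split $F(y_i)-\E F(y_i)$ into the first order part of its Hoeffding decomposition in $x_1,\dots,x_p$ and the part of order at least two. These parts are orthogonal, also for different $i$.

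Up to a constant, the first order component in $x_k$ is $f_{ik}(a_{ik}x_k)$, where
\[
f_{ik}(u)=\E F(u+y')-\E F(y'),\qquad y'=y_i-a_{ik}x_k .
\]
Since $\E y'=0$ and $\E|y'|^{5/2}\lesssim1$, we have $|f_{ik}'(0)|\lesssim(t/n)^{3/4}$. Hence
\[
|f_{ik}(u)|\lesssim(t/n)^{3/4}|u|+u^2\wedge(n/t).
\]
Write $a=a_{ik}$ and $a'=a_{i'k}$. In the cross terms we use $u^2\wedge(n/t)\le|u|\sqrt{n/t}$, and obtain
\begin{align*}
|\Cov(f_{ik}(a\xi),f_{i'k}(a'\xi))|&\lesssim(t/n)^{1/4}|aa'|+a^2a'^2+\E\big[(a^2\xi^2\wedge(n/t))\,a'^2\xi^2\big]\\
&\lesssim n^{-1/5}|aa'|+(1+1/t)\,\nu\,|a|a'^2 .
\end{align*}
The last step is the definition of $\nu$ with $\lambda=1/|a|$.

Now let $W_i=\sum_{k\ne l}a_{ik}a_{il}x_kx_l$. For $k\ne l$, consider the mixed difference of $F(y_i)-W_i$ obtained by setting $x_k$ and $x_l$ to zero. With $y''=y_i-a_{ik}x_k-a_{il}x_l$, it equals
\[
\int_0^{a_{ik}x_k}\!\!\int_0^{a_{il}x_l}\big(F''(y''+u+v)-2\big)\,dv\,du .
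\]
Its second moment is at most a constant times
\[
a_{ik}^2a_{il}^2\,\E\Big[x_k^2x_l^2\Big(\frac tn(y''^2+x_k^2+x_l^2)\wedge1\Big)\Big]\lesssim a_{ik}^2a_{il}^2\,\frac{(1+t)\nu}n .
\]
Taking this difference leaves unchanged all Hoeffding components that involve both $x_k$ and $x_l$. Summing over $k,l$, we see that the higher order part of $F(y_i)$ is within $O(n^{-1/5})$ of $W_i$ in $L^2$. Since $\E W_iW_{i'}=2R_{ii'}^2-2\sum_ka_{ik}^2a_{i'k}^2$, we conclude that
\[
|K_{ii'}|\lesssim n^{-1/5}+R_{ii'}^2+(1+1/t)\nu\sum_k|a_{ik}|a_{i'k}^2 .
\]
Finally, $\sum_{i,i'}R_{ii'}^4\le\|\bR\|_F^2$, and by Jensen's inequality
\[
\sum_{i,i'}\Big(\sum_k|a_{ik}|a_{i'k}^2\Big)^2\le\sum_{i,i'}\sum_ka_{ik}^2a_{i'k}^2=\sum_kB_{kk}^2\le\|\bR\|_F^2 .\qedhere
\]
\end{proof}

Let $z_{ij}=(y_{ij}^2-1)/n$ and $e_{ij}=e^{-tz_{ij}}$. From $\log u=\int_0^\infty(e^{-t}-e^{-tu})\,dt/t$ we get
\[
\log S_i'-\sum_j\log(1+z_{ij})=-\int_0^\infty e^{-t}\,\Xi_i(t)\frac{dt}t,\qquad\Xi_i=\prod_je_{ij}-1-\sum_j(e_{ij}-1).
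\]
On $\{\min_iS_i'\ge1/2\}$ we have $e^{-t}|\Xi_i|\lesssim ne^{-t/2}$, so the range $t>\log^2n$ is negligible.

For $t\le\log^2n$, put $\theta=t(1+t)\nu/n^2$, so that $n\theta\to0$ uniformly. Since $\E z_{i1}=0$ and $\E[|z_{i1}|\wedge z_{i1}^2]\lesssim\nu/n^2$, the mean $\eta_i=\E e_{i1}$ is $1+O(\theta)$. Therefore
\[
|\E\Xi_i|=|\eta_i^n-1-n(\eta_i-1)|\lesssim(n\theta)^2 .
\]
The covariance $\rho_{ii'}=\Cov(e_{i1},e_{i'1})=e^{2t/n}(t/n)^2K_{ii'}$ is $O(\theta)$ by Lemma~\ref{lem:cov}. Expanding the product around the means gives
\begin{align*}
\Cov(\Xi_i,\Xi_{i'})&=n(\eta_i^{n-1}-1)(\eta_{i'}^{n-1}-1)\rho_{ii'}+\sum_{r=2}^n\binom nr(\eta_i\eta_{i'})^{n-r}\rho_{ii'}^r\\
&=O\big((n\theta)^4+n^2\rho_{ii'}^2\big).
\end{align*}
Thus $\|\sum_i\Xi_i\|_2\lesssim p(n\theta)^2+t^2\|\bK\|_F/n$. We integrate against $e^{-t}dt/t$ and use Minkowski's inequality and Lemma~\ref{lem:cov}:
\[
\sum_i\Big(\log S_i'-\sum_j\log(1+z_{ij})\Big)=\Op\Big(\frac{p\nu^2}{n^2}+\frac p{n^{6/5}}+\frac{\nu\|\bR\|_F}n\Big).
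\]
By \eqref{eq:frob} and $\nu^2=o(p)$, this is $\op(s_n)$. Subtracting it from the same estimate for $\bA=\bI$ proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:1}}

Let $g(z)=z-\log(1+z)$ and $\psi(y)=g((y^2-1)/n)$. Then
\begin{equation}\label{eq:H}
H_n=-\Lambda+\Gamma(\bA)-\Gamma(\bI),\qquad\Lambda=\frac1n\sum_j\bx_j^\top(\bB-\bI)\bx_j,\qquad\Gamma(\bA)=\sum_{i,j}\psi(y_{ij}).
\end{equation}

\subsubsection{The nonlinear term}

With $b=(pn)^{1/4}\le\sqrt n$, we show that
\begin{equation}\label{eq:Gamma}
\Gamma(\bA)=\frac pn+\frac{m(b)-3}{2n}\sum_{i,k}a_{ik}^4+\op(s_n).
\end{equation}
By Lemma~\ref{lem:couple}, we may replace $\xi$ by $\hat\xi$, since this changes $\bX$ with probability $o(1)$. We have $|g(z)-z^2/2|\lesssim|z|^3$ for $z\ge-1/2$, and $\E y_{ij}^6=o(b^2)$. Hence
\[
\Gamma(\bA)=\frac1{2n^2}\sum_{i,j}(y_{ij}^2-1)^2+\op(p/n).
\]
Since $\E(y_{ij}^2-1)^2=2+(\E\hat\xi^4-3)\sum_ka_{ik}^4$, the mean of the main term agrees with \eqref{eq:Gamma} up to $o(p/n)$.

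For the variance, write $y_i^2=\sum_ka_{ik}^2x_k^2+W_i$, as in Lemma~\ref{lem:cov}. Then
\[
y_i^4-\sum_ka_{ik}^4x_k^4=\sum_{k\ne l}a_{ik}^2a_{il}^2x_k^2x_l^2+2\sum_ka_{ik}^2x_k^2W_i+W_i^2 .
\]
The first and third terms have $L^2$ norm $O(\E\hat\xi^4)$. As $W_i$ is affine in $x_k$, we have $\|x_k^2W_i\|_2\lesssim(\E\hat\xi^6)^{1/2}$. Moreover, $\E\hat\xi^4\le(\E\hat\xi^6)^{1/2}=o(b)$. So $(y_i^2-1)^2-\sum_ka_{ik}^4x_k^4$ has $L^2$ norm $o(b)$, uniformly in $i$. Using the independence of the columns and $\sum_ia_{ik}^4\le B_{kk}$, we find
\[
\Var\Big(\frac1{n^2}\sum_{i,j}(y_{ij}^2-1)^2\Big)\lesssim\frac{o(p^2b^2)+\E\hat\xi^8\sum_kB_{kk}^2}{n^3}=o\Big(\frac{p^2+p\|\bR\|_F^2}{n^2}\Big)=o(s_n^2).
\]
This proves \eqref{eq:Gamma}.

\subsubsection{The linear term}

In both cases of the theorem, $s_n=O(\sigma_n)$. We show that
\begin{equation}\label{eq:Lambda}
\E e^{\mathrm iu\Lambda/\sigma_n}-\exp\Big(-\frac{u^2(\sigma_n^2-\sigma_0^2)}{2\sigma_n^2}\Big)\to0,\qquad u\in\mathbb R .
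\end{equation}
Since $\sum_kc_k=0$,
\[
\Lambda=\frac1n\sum_j\Big[\sum_{k\ne l}B_{kl}x_{kj}x_{lj}+\sum_kc_k(x_{kj}^2-1)\Big].
\]
The off-diagonal part has variance $2n^{-1}\sum_{k\ne l}B_{kl}^2$. After division by $\sigma_n$, it satisfies Lyapunov's condition with exponent $5/2$.

In the diagonal part, multiply $x_{kj}^2-1$ by $\ind_{\{|x_{kj}|\le b_k\}}$. Write $|c|^2=\sum_kc_k^2\le ns_n^2$, and note that $b_k\ge n^{1/4}$. By (T$_4$), the truncation has an effect with probability $o(n\sum_kb_k^{-4})=o(1)$. The truncated sum has mean $o(\sum_k|c_k|b_k^{-2})=o(s_n)$ and variance $n^{-1}\sum_kc_k^2(m(b_k)-1+o(1))$. The fourth central moments of its $n$ summands add up to at most a constant times
\[
n^{-3}\Big[o\Big(\sum_kc_k^4b_k^4\Big)+\Big(\sum_kc_k^2m(b_k)\Big)^2\Big]=o(|c|^4/n^2)+O(\sigma_n^4/n)=o(\sigma_n^4).
\]
The two parts are uncorrelated, and their variances add up to $\sigma_n^2-\sigma_0^2+o(\sigma_n^2)$. Lindeberg's theorem gives \eqref{eq:Lambda}.

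\subsubsection{Completion of the proof}

If $\nu^2=o(p)$, then Propositions~\ref{prop:A} and~\ref{prop:C}, together with \eqref{eq:H} and \eqref{eq:Gamma}, give
\begin{equation}\label{eq:fin}
\log\det\hat\bR-\mu_n=M-\Lambda+\op(s_n).
\end{equation}
Now \eqref{eq:clt} follows from Proposition~\ref{prop:B} and \eqref{eq:Lambda}. This proves (b), and also (a) when $p\ge\log^2n$.

It remains to prove \eqref{eq:fin} for $\bA=\bR^{1/2}$ and $p<\log^2n$. Let $\epsilon_i$ be the distance between the $i$th rows of $\bA$ and $\bI$. If $\lambda_i$ are the eigenvalues of $\bR$, then
\begin{equation}\label{eq:eps}
\sum_i\epsilon_i^2=\sum_i(\sqrt{\lambda_i}-1)^2\le\tr(\bR-\bI)^2\le ns_n^2 .
\end{equation}
Since $\E|\xi|^3<\infty$, the variables $S_i-1$ and $S_i'-1$ have $L^{3/2}$ norm $O(n^{-1/3})$, and $\|S_i'-S_i\|_{3/2}\lesssim\epsilon_in^{-1/3}$. Also $|g'(z)|\lesssim|z|$ near zero. Hence
\[
L+\Lambda=\sum_i\big(g(S_i'-1)-g(S_i-1)\big)=\Op\Big(pn^{-2/3}\sum_i\epsilon_i\Big)=\op(s_n).
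\]
The last term of $\mu_n$ is $O(n^{-1}\log n\sum_i\epsilon_i)=o(s_n)$. Proposition~\ref{prop:A} now gives \eqref{eq:fin}.

Finally, if $\E\xi^4<\infty$, replacing $m$ by $\E\xi^4$ changes $\mu_n$ by $o(p/n)$ and $\sigma_n^2$ by $o(s_n^2)$.\qed

\begin{remark}\label{rem:sign}
Let $\xi$ be a fair sign, $N=n$, $p$ even and $p/n\to\gamma\in(0,1)$. Choose an invertible $\bA$ with half of its rows within $n^{-2}$ of each of the two vectors $(1,\pm1,0,\dots,0)/\sqrt2$. With $r=\bxi_1^\top\bxi_2/n$ we have
\[
L=-\tfrac p2\log(1-r^2)+\op(1)\cid\tfrac\gamma2\chi_1^2 .
\]
By Propositions~\ref{prop:A} and~\ref{prop:B}, $\log\det\hat\bR-\log\det\bR-\mu_0$ converges to the sum of this variable and an independent normal one. So no normalization gives a standard normal limit.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:nec}

We plant a few large entries and show that this makes the lower tail too heavy for a normal law. Write $T(\bX)$ for $\log\det\hat\bR$, and put $\varepsilon=1$ in case (a). Let $K\ge1$ be a constant to be chosen, and let $\pi_n=\P(|\xi|>K\sqrt n)$. Set $\lambda_n=np^2\pi_n^2$ in case (a) and $\lambda_n=np\pi_n$ in case (b). It suffices to show that $\lambda_n\to0$. Suppose instead that $\lambda_n\ge\lambda>0$ along a subsequence.

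Fix an integer $r$ and divide the columns of $\bX$ into $r$ nearly equal blocks. In each block, independently and uniformly, choose a column and
\begin{itemize}
\item in case (a), two of its entries;
\item in case (b), one entry, whose row index $k$ labels one of the distinguished columns of $\bA$.
\end{itemize}
Replace the chosen entries by independent copies of $\xi$ conditioned on $|\xi|>K\sqrt n$, and call the result $\bX'$.

Let $N_l$ count the possible choices in block $l$ whose entries in $\bX$ all exceed $K\sqrt n$ in modulus. The law of $\bX'$ has density $\prod_lN_l/\E N_l$ with respect to that of $\bX$, and the $N_l$ are independent. The ratio $\Var N_l/(\E N_l)^2$ is $O(r/\lambda_n)$ in case (b). In case (a), overlapping pairs add $O(r/(np\pi_n))=o(1)$ to this bound. By the Cauchy--Schwarz inequality, for every $u$,
\begin{equation}\label{eq:tilt}
\P(T(\bX')\le u)^2\le(1+C_\lambda r)^r\,\P(T(\bX)\le u).
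\end{equation}

Let $\bX^0$ be $\bX$ without the chosen columns, and let $\ell_i$ be the squared length of the $i$th row of $\bA\bX^0$. Denote the chosen columns before and after the change by $\bz_l$ and $\bz_l'$. Let $\eta_l$ be the largest modulus of a new entry in $\bz_l'$. By Lemma~\ref{lem:tik}, with probability tending to one, $\bX^0\bX^{0\top}\succeq cn\bI$, and hence $\ell_i\ge cn$. On this event,
\begin{align*}
T(\bX)&\ge T(\bX^0)-\frac Cn\sum_l|\bA\bz_l|^2,\\
T(\bX')&\le T(\bX^0)+\sum_l\log\Big(1+\frac Cn|\bz_l'|^2\Big)-\sum_i\log\Big(1+\frac1{\ell_i}\sum_l(\bA\bz_l')_i^2\Big).
\end{align*}
Here and below, $c$ and $C$ depend only on $\gamma$ and $\varepsilon$. The $l$th term of the first sum in the second line is at most $C|\bz_l|^2/n+\log(C\eta_l^2/n)$.

With probability tending to one, each $\bA\bz_l'$ has one coordinate of modulus at least $\varepsilon\eta_l/2$ and another of modulus at least $\varepsilon K\sqrt n/2$. Indeed, at the two relevant positions the unchanged entries contribute $\Op(1)$. These $2r$ positions are determined by the random choices and are independent of $\bX$. They are distinct with probability tending to one, because a row of $\bA$ has at most $\varepsilon^{-2}$ entries of modulus at least $\varepsilon$.

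Keep only these positions in the last sum, and use $\log(\ell_i/n)\le\ell_i/n$. The terms $\log(\eta_l^2/n)$ cancel, and we obtain
\[
T(\bX')-T(\bX)\le-r(2\log K-C)+\Theta,\qquad\Theta\ge0,\quad\E\Theta\le Cr .
\]
By Markov's inequality, we can fix $K$, independently of $r$ and $\lambda$, so that $T(\bX')\le T(\bX)-r$ with probability at least $0.9-o(1)$.

Let $G$ have the limiting normal law, and choose $u$ with $\P(G<u)\ge0.9$. Applying \eqref{eq:tilt} at $t_n+u-r$ gives
\[
0.64\le(1+C_\lambda r)^r\,\P(G\le u-r).
\]
The right side tends to zero as $r\to\infty$, which is a contradiction.\qed

\subsection{Proofs of the corollaries}

Put $\kappa(y)=((1+y^2)/n)\wedge1$. Differentiation gives
\begin{equation}\label{eq:psi}
|\psi'(y)|\lesssim|y|\kappa(y)/n,\qquad|\psi''(y)|\lesssim\kappa(y)/n .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $\phi(\lambda)=\lambda-1-\log\lambda$. Since $\tr\bR=p$, we have $\delta_n=\sum_i\phi(\lambda_i)$. The inequalities $(\lambda-1)^2\lesssim\phi(\lambda)+\phi(\lambda)^2$ and $(\sqrt\lambda-1)^2\le\phi(\lambda)$ give
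\[
\tr(\bR-\bI)^2/n\lesssim(\delta_n+\delta_n^2)/n=o\big((\sigma_0+\delta_n)^2\big),\qquad\sum_i\epsilon_i^2\le\delta_n,
\]
with $\epsilon_i$ as in \eqref{eq:eps}. Hence $s_n\lesssim\sigma_0+\delta_n$ and $\Lambda=\op(\sigma_0+\delta_n)$.

Write $y_i=a_{ii}x_i+w$. Here $w$ is independent of $x_i$, $\E w^2\le\epsilon_i^2$ and $1-a_{ii}=\epsilon_i^2/2$. By \eqref{eq:psi},
\[
\E|\psi(y_i)-\psi(x_i)|\lesssim\frac1n\E\big[|wx_i|\kappa(x_i)+w^2(\kappa(x_i)+\kappa(w))+\epsilon_i^2x_i^2\kappa(x_i)\big]\lesssim\frac{\epsilon_i\sqrt\nu+\epsilon_i^2\nu}{n^2}.
\]
Thus $\E|\Gamma(\bA)-\Gamma(\bI)|\lesssim(\sqrt{p\delta_n\nu}+\delta_n\nu)/n=o(\sigma_0+\delta_n)$. Theorem~\ref{thm:2} gives
\[
\log\det\hat\bR-\mu_0=-\delta_n+\sigma_0G_n+\op(\sigma_0+\delta_n).
\]
Now pass to subsequences along which $\delta_n/\sigma_0$ converges in $[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heavy}]
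By \eqref{eq:psi},
\[
|\psi(u+v)-\psi(u)-\psi(v)+\psi(0)|\lesssim|uv|(\kappa(u)+\kappa(v))/n .
\]
Also $|\psi(u)-g(u^2/n)|\lesssim\kappa(u)/n$ and $h(t)=g(a^2t)+g(a'^2t)-g(t)$. So \eqref{eq:H} becomes
\[
H_n=-\Lambda+\sum_{k,j}h(x_{kj}^2/n)+E_n,
\]
where $E_n$ is a sum of $np/2$ i.i.d.\ terms. By dominated convergence each has second moment $o(n^{-2})$, and so $\Var E_n\to0$. Moreover, $\Lambda\cid\mathcal N(0,8\gamma a^2a'^2)$ by Lyapunov's theorem.

The function $h$ is $O(t^2)$ at zero and grows logarithmically at infinity. Also $pn\,\P(\xi^2/n>t)\sim c_0\gamma n^{2-\alpha/2}t^{-\alpha/2}$. Therefore, for $r=2,4$,
\[
n^{\alpha/2}\,\E h(\xi^2/n)^r\to\frac{\alpha c_0}2\int_0^\infty h(t)^rt^{-\alpha/2-1}dt,
\]
while $\E h(\xi^2/n)=O(n^{-3/2})$. For $\alpha<4$ the middle sum dominates, and Lyapunov's theorem applies.

For $\alpha=4$, the terms with $x_{kj}^2\le\epsilon n$ have total variance $O(\epsilon^2)$. The classical limit theorem for null arrays \cite[Chapter 15]{Kal} shows that the centered middle sum converges to the compensated Poisson integral of $h$ with intensity $2c_0\gamma t^{-3}dt$. Its joint limit with $\Lambda$ is infinitely divisible, with Gaussian part on one axis and L\'evy measure on the other, so the two limits are independent. Theorem~\ref{thm:2}, with $s_n=O(1)$, completes the proof.
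\end{proof}

\section{Auxiliary results}\label{sec:5}

\begin{lemma}\label{lem:mom}
For martingale differences $D_k$ and $r>1$,
\[
\Big\|\sum_kD_k\Big\|_r^{r\wedge2}\le C_r\sum_k\|D_k\|_r^{r\wedge2}.
\]
Consequently, for i.i.d.\ centered $\eta_k$ and $r\ge2$,
\[
\Big\|\sum_ka_k\eta_k\Big\|_r\le C_r\|\eta_1\|_r\Big(\sum_ka_k^2\Big)^{1/2},\qquad
\Big\|\sum_{k\ne l}b_{kl}\eta_k\eta_l\Big\|_r\le C_r\|\eta_1\|_r^2\Big(\sum_{k\ne l}b_{kl}^2\Big)^{1/2}.
\]
\end{lemma}

The first bound is a standard consequence of Burkholder's square function inequality \cite{Bur}. The other two follow by applying it once and twice.

\begin{lemma}\label{lem:tails}
Assume {\rm(T$_3$)}. Then $1\lesssim\nu=o(\sqrt n)$, and $\nu=o(\log n)$ under {\rm(T$_4$)}. For $r=0,1,2$,
\[
\E[|\xi|^r\ind_{\{|\xi|>\sqrt n\}}]\le\nu n^{r/2-2}.
\]
Let $y$ be a linear combination of i.i.d.\ copies of $\xi$ with variance one, and let $S$ be the average of $n$ independent copies of $y^2$. Let $\bQ$ be a deterministic projection of rank $d$ in $\mathbb R^n$. Then, uniformly in $y$ and $\bQ$,
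\begin{gather*}
\E|y|^{5/2}\lesssim1,\qquad\E[y^4\wedge ny^2]\lesssim\nu,\qquad\P(S<1/2)\le e^{-cn},\\
\E|S-1|^{5/4}\lesssim n^{-1/4},\qquad\E\big||\bQ\bxi_1|^2/d-1\big|^{5/4}\lesssim d^{-1/4}.
\end{gather*}
\end{lemma}

\begin{proof}
We have
\[
\E[\xi^4\wedge t^2\xi^2]=\int_0^t4u^3\P(|\xi|>u)\,du+\int_t^\infty2t^2u\,\P(|\xi|>u)\,du .
\]
This is $o(t)$ under (T$_3$) and $o(\log t)$ under (T$_4$), which gives the upper bounds on $\nu$. The lower bound and the tail moments follow by taking $\lambda=1$.

Truncate each copy of $\xi$ at $\sqrt n$ and center both pieces. This gives $y=y'+y''$ with $\E y'^4\lesssim\nu$ and $\E y''^2\lesssim\nu/n$. Now use $y^4\wedge ny^2\le16y'^4+4ny''^2$.

The other moment bounds follow from Lemma~\ref{lem:mom} and $\E|\xi|^{5/2}<\infty$; for $\bQ$, treat the diagonal and off-diagonal parts separately. Finally, $\E[y^2\wedge K]\ge3/4$ for some constant $K$, so Hoeffding's inequality bounds $\P(S<1/2)$.
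\end{proof}

The next truncation preserves two moments exactly. A similar device is used in \cite{LSSX}.

\begin{lemma}\label{lem:couple}
Assume {\rm(T$_4$)}. As $b\to\infty$, one can couple $\xi$ with a variable $\hat\xi$ of mean zero and variance one such that
\[
\P(\hat\xi\ne\xi)=o(b^{-4}),\qquad\E\hat\xi^4=m(b)+o(1),\qquad\E\hat\xi^6=o(b^2),\qquad\E\hat\xi^8=o(b^4).
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be $\xi$ conditioned on $|\xi|\le b$, and put $\epsilon=(1-\E\xi'^2)/(b^2-\E\xi'^2)=o(b^{-4})$. Let $\hat\xi$ equal $\xi'$ with probability $1-\epsilon$ and take values in $\{-b,b\}$ otherwise. Then $\E\hat\xi^2=1$. The mean can be made zero provided that $\epsilon b\ge(1-\epsilon)|\E\xi'|$, that is,
\[
b\,\E[(\xi^2-1)\ind_{\{|\xi|>b\}}]\ge(b^2-1)\,|\E[\xi\ind_{\{|\xi|>b\}}]| .
\]
This holds because $b(x^2-1)-(b^2-1)x=(x-b)(bx+1)\ge0$ for $x\ge b$. The two laws are within $\epsilon+\P(|\xi|>b)$ in total variation. The moment estimates follow from (T$_4$) by integration by parts.
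\end{proof}

\begin{lemma}[Tikhomirov \cite{Tik}]\label{lem:tik}
If $\xi$ has mean zero and variance one and $p/n\to\gamma\in(0,1)$, then $\lambda_{\min}(\bX\bX^\top/n)\to(1-\sqrt\gamma)^2$ in probability.
\end{lemma}

\begin{thebibliography}{99}\small
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou (2015). The logarithmic law of random determinant. \emph{Bernoulli} 21, 1600--1628.
\bibitem{Bur} D. L. Burkholder (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.
\bibitem{Gao} J. Gao, X. Han, G. Pan and Y. Yang (2017). High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. B} 79, 677--693.
\bibitem{Girko} V. L. Girko (1998). A refinement of the central limit theorem for random determinants. \emph{Theory Probab. Appl.} 42, 121--129.
\bibitem{HP} J. Heiny and N. Parolya (2024). Log determinant of large correlation matrices under infinite fourth moment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60, 1048--1076.
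\bibitem{Jiang} T. Jiang (2019). Determinant of sample correlation matrix with application. \emph{Ann. Appl. Probab.} 29, 1356--1397.
\bibitem{JQ} T. Jiang and Y. Qi (2015). Likelihood ratio tests for high-dimensional normal distributions. \emph{Scand. J. Stat.} 42, 988--1009.
\bibitem{JY} T. Jiang and F. Yang (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} 41, 2029--2074.
\bibitem{Kal} O. Kallenberg (2002). \emph{Foundations of Modern Probability}, 2nd ed. Springer.
\bibitem{LLXZ} Y. Li, Z. Liu, J. Xie and W. Zhou (2026). The logarithmic law of sample correlation matrices. arXiv:2603.19800.
\bibitem{LPXZ} Y. Li, G. Pan, J. Xie and W. Zhou (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
\bibitem{LSSX} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu (2026). Universality transitions in the logarithmic law of random determinants beyond the fourth moment. arXiv:2609.11688.
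\bibitem{NV} H. H. Nguyen and V. Vu (2014). Random matrices: law of the determinant. \emph{Ann. Probab.} 42, 146--167.
\bibitem{PHK} N. Parolya, J. Heiny and D. Kurowicka (2024). Logarithmic law of large random correlation matrices. \emph{Bernoulli} 30(1). arXiv:2103.13900.
\bibitem{Tik} K. Tikhomirov (2015). The limit of the smallest singular value of random matrices with i.i.d.\ entries. \emph{Adv. Math.} 284, 1--20.
\bibitem{WCM} C. Wang, L. Cao and B. Miao (2013). Asymptotic power of likelihood ratio tests for high dimensional data. arXiv:1302.3302.
\bibitem{WHP} X. Wang, X. Han and G. Pan (2018). The logarithmic law of sample covariance matrices near singularity. \emph{Bernoulli} 24, 80--114.
\bibitem{YZZ} Y. Yin, S. Zheng and T. Zou (2023). Central limit theorem of linear spectral statistics of high-dimensional sample correlation matrices. \emph{Bernoulli} 29, 984--1006.
\bibitem{Zhao} H. Zhao (2026). On the log determinant of sample correlation matrices under Gaussianity. arXiv:2608.00565.
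\end{thebibliography}

\end{document}
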